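\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prpn}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{On the indecomposables in the cohomology ring of the Grassmannian of oriented $3$-planes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Basu and Chakraborty on generators and relations for the mod $2$ cohomology ring of the Grassmannian $\wt G_{n,3}$ of oriented $3$-planes in $\R^n$, for all $n\ge 6$. After the substitution $w_2=x^2+y$, $w_3=xy$, the syzygies of three consecutive dual Stiefel--Whitney classes are generated by two monomials, as an induction of a few lines shows. The only other ingredients are Borel's presentation for the unoriented Grassmannian, the Gysin sequence of the double cover and Poincar\'e duality.
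\end{abstract}

\section{Introduction}

By a theorem of Borel \cite{Bor53}, the mod $2$ cohomology ring of the Grassmannian $G_{n,k}$ of $k$-planes in $\R^n$ is generated by the Stiefel--Whitney classes of the tautological bundle. This fails for the double cover $\pi:\wt G_{n,k}\to G_{n,k}$ formed by the oriented planes, and the first problem about $H^*(\wt G_{n,k})$ is to find the missing generators. For $k=3$, the lowest degree of such a generator was found by Korba\v s \cite{Kor15} and by Petrovi\'c, Prvulovi\'c and Radovanovi\'c \cite{PPR17}. Basu and Chakraborty \cite{BC} then found all the degrees. The purpose of this article is to give a simpler proof of their result.

Throughout, coefficients are in $\Z_2$ and, as in \cite{BC}, $n\geq 6$. A homogeneous class of positive degree is \emph{indecomposable} if it is non-zero in $H^+/(H^+\cdot H^+)$, where $H^+$ is the ideal of classes of positive degree. The main result is the following (cf.\ Theorem \ref{indec}).

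\begin{thma}[Basu--Chakraborty]
For $\wt G_{n,3}$, the space $H^+/(H^+\cdot H^+)$ has dimension one in the degrees listed below, and is zero in all other degrees:
\begin{itemize}
\item[\textup{(a)}] $2,\ 3,\ 2^t-1$, if $n=2^t$;
\item[\textup{(b)}] $2,\ 3,\ 2^t-4$, if $n\in\{2^t-3,\,2^t-2,\,2^t-1\}$;
\item[\textup{(c)}] $2,\ 3,\ 3n-2^t-1,\ 2^t-4$, if $2^{t-1}<n\le 2^t-4$.
\end{itemize}
\end{thma}

We also obtain the accompanying relations, including their extended form \cite[Theorem 3.6]{BC} (cf.\ Theorem \ref{rel}). Let $g_j\in\Z_2[w_2,w_3]$ be the part of degree $j$ of $(1+w_2+w_3)^{-1}$, and let $C$ be the image of $\pi^*$. For each degree $d>3$ in Theorem A, let $a_d$ be an arbitrary indecomposable class of that degree.

\begin{thmb}[Basu--Chakraborty]
\textup{(1)} In cases \textup{(a)} and \textup{(b)}, with $d=2^t-1$ and $d=2^t-4$ respectively,
\[
H^*(\wt G_{n,3})\cong\frac{\Z_2[w_2,w_3,a_d]}{\langle g_{n-2},\,g_{n-1},\,g_n,\ a_d^2+P_1a_d+P_2\rangle}
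\]
for some $P_1,P_2\in\Z_2[w_2,w_3]$. One may take $P_2=0$ if $n\ne 2^t-1$, and omit $g_n$ if $n=2^t$.

\textup{(2)} In case \textup{(c)}, let $i<j$ be the numbers $3n-2^t-1$ and $2^t-4$ in increasing order. Then
\[
a_ia_j=a_j^2=0,\qquad a_i^2\in C+Ca_i+Ca_j .
\]
Moreover, $C$ contains classes $v_{i-4},v_{j-4}$ of the indicated degrees such that
\[
v_{j-4}a_i=v_{i-4}a_j\neq0\ \text{ in } H^{3n-9}(\wt G_{n,3}),\qquad v_{i-4}a_i=v_{j-4}a_j=0 .
\]
\end{thmb}

The proof in \cite{BC} computes the cohomology of a $2$-sphere bundle over $\wt G_{n,3}$ and follows classes through several Serre spectral sequences, separately for even and odd $n$. The closest earlier work is that of Matszangosz and Wendt \cite{MW}, who treat case (c) algebraically. They identify $H^*(\wt G_{n,3})/C$ with the first Koszul homology of $g_{n-2},g_{n-1},g_n$. Starting from the identity $g_{2^t-3}=0$ of \cite{Fuk08,Kor15}, they construct two syzygies of these polynomials by ``descending'' and ``ascending'' recursions, the latter involving a second family of polynomials. They then prove that the two syzygies form a basis, and compute the Koszul relations in that basis. Their final result is a complete presentation of the ring in case (c), which is more than Theorem B asserts. Refinements of Theorem B(1) are given in \cite{CP,JP}. We do not reprove these refinements.

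From \cite{MW} we take the idea of passing from syzygies to cohomology classes, and the dimension count used for Theorem B(1). The simplification is in the computation of the syzygies. We embed $\Z_2[w_2,w_3]$ in $\Z_2[x,y]$ by
\[
w_2=x^2+y,\qquad w_3=xy,
\]
and record a syzygy as a single polynomial in $x$ and $y$. Passing from $n$ to $n+1$ then just imposes divisibility by one more power of $x$. The descended and ascended syzygies of \cite{MW} are replaced by two monomials. One short induction (cf.\ Lemma \ref{key}) shows both that these are syzygies and that they generate all syzygies, and $g_{2^t-3}=0$ comes out as a consequence. The same lemma shows that the classes $v_{i-4},v_{j-4}$ are non-zero, so that by duality neither generator is redundant in case (c). No spectral sequence, Koszul homology, Gr\"obner basis or binomial coefficient enters the proof of Theorems A and B, and no earlier result on $H^*(\wt G_{n,k})$ is assumed.

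As an application we recover the known values of the characteristic rank and upper characteristic rank for $\wt G_{n,3}$ (cf.\ Corollary \ref{rank}).

\section{Cohomology rings and relevant modules}

\subsection{Preliminaries}

Let $R=\Z_2[w_2,w_3]$, graded by $\deg w_k=k$, and let $H=H^*(\wt G_{n,3})$. The Stiefel--Whitney classes of the oriented tautological bundle $\wt\gamma_{n,3}$ make $H$ an $R$-algebra. Both $G_{n,3}$ and $\wt G_{n,3}$ are closed connected manifolds of dimension $N=3n-9$. Let $q$ be the power of two with $q\le n<2q$, and put
\[
\alpha=3n-2q-1,\qquad \beta=2q-4 .
\]
These numbers are distinct, since $\alpha-\beta=3(n+1)-4q$ is not divisible by $3$, and
\begin{equation}\label{degrees}
\alpha+\beta=N+4,\qquad \alpha,\beta\ \ge\ \max\{4,\,n-3\}.
\end{equation}
The three cases of Theorem A are
\[
\text{(a) } n=q,\qquad\quad \text{(b) } 2q-3\le n<2q,\qquad\quad \text{(c) } q<n\le 2q-4 .
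\]
We use three classical facts.

\medskip\noindent
(i) \textbf{(Borel's presentation \cite{Bor53})}\quad If $\bar w_j$ is the part of degree $j$ of $(1+w_1+w_2+w_3)^{-1}$, then
\[
H^*(G_{n,3})=R[w_1]/\langle \bar w_{n-2},\bar w_{n-1},\bar w_n\rangle .
\]
Setting $w_1=0$ in $\bar w_j$ gives $g_j$, and
\begin{equation}\label{rec}
g_{-2}=g_{-1}=0,\qquad g_0=1,\qquad g_j=w_2g_{j-2}+w_3g_{j-3}\quad(j\ge1).
\end{equation}

\noindent
(ii) \textbf{(Gysin sequence \cite[\S12]{MS})}\quad The double cover gives an exact sequence of graded $R$-modules and degree-preserving maps
\begin{equation}\label{gysin}
0\longrightarrow C\xrightarrow{\ \pi^*\ }H\longrightarrow K\longrightarrow 0,
\end{equation}
where $C$ and $K$ are the cokernel and kernel of multiplication by $w_1$ on $H^*(G_{n,3})$. Thus
\[
C=R/I,\qquad I=\langle g_{n-2},g_{n-1},g_n\rangle .
\]
The kernel and cokernel of an endomorphism of a finite-dimensional space have equal dimension. Also, $K^N=H^N(G_{n,3})$ and $H^N$ are both one-dimensional. Hence
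\begin{equation}\label{half}
\dim H=2\dim C,\qquad C^N=0 .
\end{equation}

\noindent
(iii) \textbf{(Poincar\'e duality)}\quad Put
\[
Q=H/(w_2H+w_3H),\qquad S=\{h\in H\mid w_2h=w_3h=0\}.
\]
The ideal $S$ is the orthogonal complement of $w_2H+w_3H$ for the cup product pairing. Therefore
\begin{equation}\label{dual}
S^{N-d}\times Q^d\longrightarrow H^N=\Z_2\quad\text{is a perfect pairing for every } d.
\end{equation}
Note also that homogeneous classes whose images span $Q$ generate $H$ as an $R$-module, by induction on the degree.

\subsection{The ring $B$ and its submodules $Z_m$}

Let $B=R[x]/\langle x^3+w_2x+w_3\rangle$, with $\deg x=1$. This is a free $R$-module with basis $1,x,x^2$. The defining relation eliminates $w_3$, so $B$ is a polynomial ring in $x$ and $w_2$, or equally in $x$ and $y:=x^2+w_2$:
\[
B=\Z_2[x,y],\qquad w_2=x^2+y,\qquad w_3=xy .
\]
Setting $x=0$ sends $w_2$ to $y$ and $w_3$ to $0$, whence
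\begin{equation}\label{div}
R\cap xB=w_3R .
\end{equation}

Let $\lambda:B\to R$ be the $R$-linear map which takes the coefficient of $x^2$ in the basis $1,x,x^2$. Then $\lambda(x^{j+2})=g_{j}$ for $j\geq-2$, because both sides satisfy \eqref{rec}. For $r_0,r_1,r_2\in R$ we get
\begin{equation}\label{syz}
\lambda\big(x^m(r_0+r_1x+r_2x^2)\big)=r_0g_{m-2}+r_1g_{m-1}+r_2g_m .
\end{equation}
Thus $I=\lambda(x^nB)$, and in particular $g_j\in I$ for all $j\ge n-2$. Moreover, the syzygies of $g_{m-2},g_{m-1},g_m$ correspond to the elements of the $R$-module
\[
Z_m:=x^mB\cap\ker\lambda .
\]

\begin{lmm}\label{key}
Let $p\geq1$ be a power of two and let $p-1\le m\le 2p-1$. Then
\[
Z_m=R\,x^{2p-1}+R\,x^my^{m-p+1}.
\]
In particular, $g_{2p-3}=\lambda(x^{2p-1})=0$.
\end{lmm}

\begin{proof}
For $(p,m)=(1,0)$ this says that $\ker\lambda=Rx+R$, which is clear. Assume the statement for $(p,m)$.

If $m<2p-1$, we prove it for $(p,m+1)$. An element $rx^{2p-1}+sx^my^{m-p+1}$ of $Z_m$, with $r,s\in R$, is divisible by $x^{m+1}$ if and only if $x$ divides $s$. By \eqref{div}, this means that $s\in w_3R$. So $Z_{m+1}$ is generated by $x^{2p-1}$ and $w_3x^my^{m-p+1}=x^{m+1}y^{m-p+2}$.

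If $m=2p-1$, we prove it for $(2p,m)$. Since $y^p=x^{2p}+w_2^p$, we have
\[
x^{2p-1}y^p=x^{4p-1}+w_2^p\,x^{2p-1}.
\]
So the generators $x^{2p-1},\,x^{2p-1}y^p$ of $Z_m$ may be replaced by $x^{4p-1},\,x^{2p-1}$, as required.
\end{proof}

\begin{rem}
Geometrically, $B$ is the cohomology of the projective bundle $BO(2)\to BSO(3)$ and $\lambda$ is integration along the fibre. The formula $\lambda(x^{j+2})=g_j$ is the classical one for Segre classes (cf.\ \cite[Chapter 3]{Ful}). The first step of the induction is a basis update of the kind used in the Berlekamp--Massey algorithm \cite{Mas69}. The use of Frobenius powers on syzygies of three polynomials in two variables is familiar from the theory of syzygy gaps (cf.\ \cite{Tei}). No result from these sources is needed here.
\end{rem}

\subsection{The ring $H$ and its module generators}

The map $\partial$ in the next proof is an explicit form of the boundary map of \cite{MW}. We need only its surjectivity.

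\begin{prpn}\label{gen}
The $R$-module $H$ is generated by $1$, a class of degree $\alpha$ and a class of degree $\beta$.
\end{prpn}

\begin{proof}
For $z=x^n(r_0+r_1x+r_2x^2)\in Z_n$, with $r_k\in R$, put
\[
\hat z=r_0\bar w_{n-2}+r_1\bar w_{n-1}+r_2\bar w_n\in R[w_1].
\]
By \eqref{syz}, $\hat z$ is divisible by $w_1$. As $\hat z$ vanishes in $H^*(G_{n,3})$, the class $\partial z$ of $\hat z/w_1$ lies in $K$. This defines an $R$-linear map $\partial:Z_n\to K$ which lowers degrees by $3$.

Suppose that $u\in R[w_1]$ represents a class in $K$. Then
\[
w_1u=\sum_{k=0}^2(r_k+w_1s_k)\,\bar w_{n-2+k}\qquad\text{for some } r_k\in R,\ s_k\in R[w_1].
\]
Setting $w_1=0$ shows that $z=x^n(r_0+r_1x+r_2x^2)$ lies in $Z_n$. Dividing by $w_1$ shows that $\partial z$ is the class of $u$. So $\partial$ is onto.

By Lemma \ref{key}, $Z_n$ is generated by $x^ny^{n-q+1}$ and $x^{2q-1}$, of degrees $\alpha+3$ and $\beta+3$. Hence $K$ is generated by two classes of degrees $\alpha$ and $\beta$, and \eqref{gysin} gives the result.
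\end{proof}

\section{Main Results \& Applications}

\subsection{Main Theorems}

We first construct the classes dual to the two generators in case (c). A homogeneous element of $R$ of odd degree is divisible by $w_3$, so the following definitions make sense.

\begin{lmm}\label{socle}
Let $q<n\le 2q-4$. The polynomials
\[
v_{\alpha-4}:=w_2^{\,n-q-1}g_{n-3},\qquad v_{\beta-4}:=g_{2q-5}/w_3
\]
represent non-zero classes in $S\cap C$, of degrees $\alpha-4$ and $\beta-4$.
\end{lmm}

\begin{proof}
For each of the two polynomials $v$, we must show that $w_2v,\,w_3v\in I$ and $v\notin I$.

We have $w_3g_{n-3}=\lambda(x^ny)\in I$. Since $w_2\equiv y$ modulo $x$, we also have $w_2^eg_{n-3}\equiv\lambda(x^{n-1}y^e)$ modulo $I=\lambda(x^nB)$. Therefore $w_2^eg_{n-3}\in I$ if and only if
\[
x^{n-1}y^e\in Z_{n-1}+x^nB=R\,x^{n-1}y^{n-q}+x^nB,
\]
where the equality is given by Lemma \ref{key}. This holds for $e=n-q$ and fails for $e=n-q-1$, which settles $v_{\alpha-4}$.

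Now let $v=v_{\beta-4}$. Then $w_3v=g_{2q-5}$, and $0=g_{2q-3}=w_2g_{2q-5}+w_3g_{2q-6}$ gives $w_2v=g_{2q-6}$. Both lie in $I$, as $2q-6\ge n-2$. Suppose that $v=\lambda(x^nf)$, where we may take $f$ homogeneous of degree $2q-6-n$. Then
\[
z=x^{2q-3}+w_3x^nf
\]
is an element of $Z_n$ of degree $2q-3<2q-1$. By Lemma \ref{key}, it is a multiple of $x^ny^{n-q+1}$, and so of $y$. But $w_3=xy$ gives $z\equiv x^{2q-3}$ modulo $y$, a contradiction.
\end{proof}

The next statement is Theorem A.

\begin{thm}\label{indec}
The space $H^+/(H^+\cdot H^+)$ has a basis consisting of $w_2$, $w_3$ and
\begin{itemize}
\item[\textup{(a)}] one class of degree $\alpha=n-1$, if $n=q$;
\item[\textup{(b)}] one class of degree $\beta$, if $2q-3\le n<2q$;
\item[\textup{(c)}] one class of degree $\alpha$ and one of degree $\beta$, if $q<n\le 2q-4$.
\end{itemize}
In every degree $d>3$ this space coincides with $Q^d$.
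\end{thm}

\begin{proof}
We first compute $Q$. By Proposition \ref{gen}, $Q^+=Q^\alpha\oplus Q^\beta$, and each summand has dimension at most one. By \eqref{degrees} and \eqref{dual}, these summands are dual to $S^{\beta-4}$ and $S^{\alpha-4}$ respectively. In case (c), both are non-zero by Lemma \ref{socle}.

For the other cases, note that $H$ agrees with $C$ in degrees below $\min\{\alpha,\beta\}$, and that $C$ agrees with $R$ in degrees below $n-2$. So multiplication by $w_2$ is injective on $H^k$ for $k\le n-5$, and $S^k=0$ for such $k$. In case (a) we have $\alpha-4=n-5$, so $Q^\beta=0$. In case (b) we have $\beta-4\le n-5$, so $Q^\alpha=0$. In either case the remaining summand is non-zero, for otherwise $H=C$, contrary to \eqref{half}.

Next, $Q^+\cdot Q^+=0$ for degree reasons. Indeed, $Q^+$ lies in a single degree in cases (a) and (b), while in case (c)
\begin{equation}\label{window}
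n\le\alpha<2n,\qquad n\le\beta<2n .
\end{equation}
Thus $H^+\cdot H^+\subseteq w_2H+w_3H$. The reverse inclusion is clear in degrees $d>3$, so in these degrees $H^+/(H^+\cdot H^+)$ equals $Q^d$. In degrees at most $3$, $H$ agrees with $R$, which contributes $w_2$ and $w_3$.
\end{proof}

In particular, for any choice of the indecomposables $a_d$, these classes and $1$ form a basis of $Q$. They therefore generate $H$ as a module over $R$, and so over $C$. We can now prove Theorem B in its extended form.

\begin{thm}\label{rel}
\textup{(1)} In cases \textup{(a)} and \textup{(b)}, let $d=\alpha$ and $d=\beta$ respectively. Then
\[
H\cong C[a_d]/\langle a_d^2+P_1a_d+P_2\rangle
\]
for some $P_1,P_2\in C$, with $P_2=0$ if $n\neq2q-1$. If $n=q$, then $I=\langle g_{n-2},g_{n-1}\rangle$.

\textup{(2)} In case \textup{(c)}, let $\{i,j\}=\{\alpha,\beta\}$ with $i<j$, and let $\omega$ generate $H^N$. Then:
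\begin{itemize}
\item[\textup{(i)}] $a_ia_j=a_j^2=0$ and $a_i^2\in C+Ca_i+Ca_j$;
\item[\textup{(ii)}] $v_{j-4}a_i=v_{i-4}a_j=\omega$ and $v_{i-4}a_i=v_{j-4}a_j=0$;
\item[\textup{(iii)}] $v_{i-4}^2=v_{i-4}v_{j-4}=v_{j-4}^2=0$;
\item[\textup{(iv)}] for every non-zero homogeneous $P\in C$, there is a monomial $M$ in $w_2,w_3$ with $MP\in\{v_{i-4},v_{j-4}\}$;
\item[\textup{(v)}] if $P$ divides $v_{j-4}$ in $C$ then $Pa_i\notin C$, and if $P$ divides $v_{i-4}$ in $C$ then $Pa_j\notin C$.
\end{itemize}
\end{thm}

\begin{proof}
(1) We have $H=C+Ca_d$ and $\dim H=2\dim C$, so $1,a_d$ is a basis of $H$ over $C$. Writing $a_d^2=P_1a_d+P_2$ gives the presentation. If $n\ne 2q-1$, then $d\ge n-2$. So $P_2a_d$ has degree $3d>N$ and vanishes, whence $P_2=0$. If $n=q$, then $g_{n-3}=0$ by Lemma \ref{key}, so $g_n=w_2g_{n-2}$.

(2) Part (i) follows from $2j>i+j>N$ and $H=C+Ca_i+Ca_j$. By \eqref{dual} and Lemma \ref{socle}, the basis of $S$ dual to the basis $1,a_i,a_j$ of $Q$ is
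\[
\omega,\quad v_{j-4},\quad v_{i-4},\qquad\text{in degrees}\quad i+j-4,\quad j-4,\quad i-4 .
\]
This gives the first half of (ii). The classes $v_{i-4}a_i$ and $v_{j-4}a_j$ lie in the ideal $S$. By \eqref{window}, their degrees $2i-4$ and $2j-4$ are not in the above list, so they vanish.

Part (iii) holds because both classes lie in $S$ and are polynomials of positive degree in $w_2,w_3$. For (iv), take a monomial $M$ of largest degree with $MP\neq0$. Then $MP$ is a non-zero homogeneous element of $S\cap C$, and it is not $\omega$ since $C^N=0$. For (v), suppose that $P'P=v_{j-4}$ with $P'\in C$, and that $Pa_i\in C$. Then $\omega=P'Pa_i\in C^N=0$, which is false. The other assertion is symmetric.
\end{proof}

\begin{rem}
The classes of Lemma \ref{socle} are those of \cite[Definition 3.5]{BC}. For $v_{\alpha-4}$, this is the identity $w_3g_{n-3}=g_n+w_2g_{n-2}$. The other class is defined there as $w_2^{(2q-5-k)/2}g_k/w_3$, where $k$ is the odd number among $n-1$ and $n$. It equals $v_{\beta-4}$ in $C$, because \eqref{rec} gives $w_2g_l/w_3\equiv g_{l+2}/w_3$ modulo $I$ for every odd $l\ge n-1$.
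\end{rem}

\subsection{Application to Characteristic Ranks}

The \emph{characteristic rank} of a real vector bundle $\xi$ over $\wt G_{n,3}$ is the largest $k\le N$ such that the Stiefel--Whitney classes of $\xi$ generate $H$ in all degrees up to $k$. Its maximum over all $\xi$ is the \emph{upper characteristic rank} of $\wt G_{n,3}$. The first assertion below is due to \cite{Kor15,PPR17}. The second, and its derivation from Wu's formula, are due to \cite{BC}.

\begin{cor}\label{rank}
Let $r$ be the least degree greater than $3$ in Theorem A. The characteristic rank of $\wt\gamma_{n,3}$ is $r-1$. If $n\ge8$, this is also the upper characteristic rank of $\wt G_{n,3}$.
\end{cor}

\begin{proof}
By Theorem A, $H^k=C^k$ for $k<r$ and $H^r\ne C^r$, which is the first assertion. If $n\geq8$, then either $r=q-1$ or $q<r<2q$, so $r$ is not a power of two. Write $r=p+k$, with $p$ a power of two and $0<k<p$. Since $\binom{p-1}{k}$ is odd, Wu's formula \cite[Problem 8-A]{MS} expresses $w_r(\xi)$ as $Sq^kw_p(\xi)$ plus products of classes of degree less than $r$. The subring $C=\operatorname{im}\pi^*$ is closed under Steenrod squares, so $w_1(\xi),\dots,w_r(\xi)\in C$ for every $\xi$. These classes therefore cannot generate $H^r$.
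\end{proof}

\end{document}
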